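\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\R}{\mathbb{R}}
\newcommand{\He}{\mathcal{H}}
\newcommand{\nab}{\bar\nabla}
\newcommand{\dive}{\operatorname{div}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\proof}{\noindent{\it Proof: }}
\newcommand{\qed}{\hfill\rule{4pt}{7pt}\medskip}
\def\<{\langle}
\def\>{\rangle}
\begin{document}

\title{Sharp solvability of the Dirichlet problem for CMC graphs in Heisenberg space and in Killing submersions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{quote}
We find all planar domains over which every continuous boundary value extends to a graph of constant mean curvature $H>0$ in the Heisenberg space $\He(\tau)$. No regularity or boundedness is assumed; for a $C^2$ boundary of curvature $k$ the answer is $2H\le k$. The proof rests on a necessary and sufficient criterion valid for any bounded domain in the base of any Killing submersion. We also prove uniqueness among immersed surfaces, and solve the minimal surface equation over a half-plane with arbitrary continuous data.
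\end{quote}

\section{Introduction}

Serrin \cite{se} showed that Euclidean graphs of constant mean curvature (CMC) $H\ge0$ exist over a bounded $C^2$ planar domain, for all boundary values, exactly when the boundary has curvature $k\ge 2H$. In the Heisenberg space $\He=\He(\tau)$, Al\'{\i}as, Dajczer and Rosenberg \cite{adr} proved existence over bounded $C^3$ domains with $k>2H$, and uniqueness among embedded surfaces inside the vertical cylinder. They asked whether $k=2H$ can be allowed. The theorem of Dajczer and de Lira \cite{dl} on Killing submersions allows it for $C^{2,\alpha}$ data under a bound on the Ricci curvature, which in $\He$ reads $k\ge2|\tau|$. For products and warped products there are results of Alvarez and S\'a Earp \cite{al,as}, also for smooth domains and under curvature assumptions. In Heisenberg groups of any dimension, Pozuelo and Verzellesi \cite{pv} treat variable $H$ on $C^{2,\alpha}$ domains, assuming the strict Serrin inequality and an integral condition of Giusti \cite{gi}. For $H=0$, Nelli, Sa Earp and Toubiana \cite{nst} solved the problem in $\He$ over convex domains, with restrictions on the data in the case of a half-plane.

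We show that in any Killing submersion, and for any bounded domain, a weak form of Serrin's condition together with Giusti's condition is necessary and sufficient. In $\He$ this answers the question in \cite{adr} and leads to the complete list of admissible domains for $H>0$. The last section removes the restrictions for the half-plane.

\section{Preliminaries}

\subsection{The Heisenberg space and Killing submersions}

Let $(B,g)$ be a complete connected Riemannian manifold of dimension $n\ge2$, with gradient and connection $D$. Given a smooth function $\mu>0$ and a smooth vector field $X$ on $B$, we endow $B\times\R$ with the metric
$$
ds^2=g+\mu^2\,(dz+\<X,\cdot\,\>)^2 .
$$
Then $\xi=\partial_z$ is a Killing field of length $\mu$, and the projection $\pi$ onto $B$ is a Riemannian submersion. Every Killing submersion whose fibers are complete lines has this form. Integrals and volumes in $B$ refer to the measure $\mu\,d{\rm vol}$. We write $\dive_\mu Y=\mu^{-1}\dive(\mu Y)$ and $\Delta_\mu=\dive_\mu D$.

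A Heisenberg group of any dimension with a left invariant metric is an example with $B=\R^n$ and $\mu=1$. The space $\He$ is the case $n=2$, $X=\tau(y,-x)$. Its orthonormal frame $E_1=\partial_x-\tau y\partial_z$, $E_2=\partial_y+\tau x\partial_z$, $E_3=\xi$ consists of divergence free fields, and for $N=\sum N_iE_i$ the connection formulas in \cite{adr} give
\begin{equation}\label{con}
\<\nab_NE_1,N\>=-2\tau N_2N_3,\qquad \<\nab_NE_2,N\>=2\tau N_1N_3 .
\end{equation}
Among the isometries of $\He$ are the rotations about the $z$-axis, the map $(x,y,z)\mapsto(x,-y,-z)$ and the translations
$$
(x,y,z)\mapsto(x+a,\;y+b,\;z+\tau(ay-bx)+c).
$$

\subsection{Graphs}

For a function $u$ on an open subset of $B$ put
$$
Z=Du+X,\qquad W=\sqrt{\mu^{-2}+|Z|^2},\qquad V=V(u)=Z/W .
$$
The upward unit normal $N$ of the graph $\Sigma(u)$ satisfies $\pi_*N=-V$ and $\<N,\xi\>=1/W$. Thus the graph has mean curvature $H\in C^\infty(B)$ with respect to $-N$ when
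\begin{equation}\label{pde}
Q(u):=\dive_\mu V(u)=-nH .
\end{equation}
Solutions are smooth. The difference of two of them obeys the strong maximum principle, so solutions on bounded domains are determined by their boundary values. The equation is preserved when $u$, $X$ and $H$ all change sign, and we use this to turn upper estimates into lower ones. By strict convexity, $\<V(u)-V(v),Du-Dv\>>0$ wherever $Du\neq Dv$. Moreover $|V|<1$ and
\begin{equation}\label{coer}
\<V,Du\>\ \ge\ W-\mu^{-1}-|X|\ \ge\ |Du|-\mu^{-1}-2|X| .
\end{equation}

Expanding the divergence, we find
$$
Q(u)=\frac1W\big(\dive Z-\<D_VZ,V\>\big)+\Big(1+\frac1{\mu^2W^2}\Big)\<D\ln\mu,V\> .
$$
Let $u=\varphi+\psi(\omega)$ with $\psi'>0$, set $q=1/\psi'$, and consider a point at which $e=D\omega$ is a unit vector and $q$ is small. There $qW=1+O(q)$ and $V=e+O(q)$. Hence $1-\<V,e\>^2=(\mu W)^{-2}+|V-\<V,e\>e|^2$ lies between two positive multiples of $q^2$. Since $\psi''=-q'/q^2$, we obtain
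\begin{equation}\label{exp}
Q(u)=(1+O(q))\big(\Delta_\mu\omega-D^2\omega(V,V)\big)-\kappa\,qq'+O(q),
\end{equation}
where $\kappa$ lies between two positive constants. On a compact set, all these constants depend only on $\varphi$, $\mu$ and $X$, and not on $\psi$ or $\omega$.

\subsection{Cylinders and nodoids}

If $D\rho\neq0$, the vertical cylinder over a level set of $\rho$ has mean curvature $k_\rho/n$ in the direction of $D\rho$, where
$$
k_\rho=-\dive_\mu\big(D\rho/|D\rho|\big).
$$
Let $\Omega\subset B$ be a domain, that is, a nonempty connected open set, and let $\Gamma=\partial\Omega$. A {\it test function\/} at $p\in\Gamma$ is a $C^2$ function $\rho$ near $p$ with $\rho(p)=0$, $D\rho(p)\ne0$ and $\{\rho>0\}\subset\Omega$. We consider two conditions.
\begin{itemize}
\item[(S)] $k_\rho(p)\ge n|H(p)|$ for every $p\in\Gamma$ and every test function $\rho$ at $p$.
\item[(G)] There is $\theta<1$ such that $\left|\int nH\zeta\right|\le\theta\int|D\zeta|$ for all Lipschitz $\zeta\ge0$ with compact support in $\Omega$.
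\end{itemize}
For a $C^2$ domain, (S) is Serrin's condition: the cylinder over $\Gamma$ has inward mean curvature at least $|H|$.

For the rest of this section we work in $\He$ with $H\ge0$ constant. Let $M$ be a surface with unit normal $N$ and mean curvature vector $\vec H$ of length $H$. Fix $c\in\R^2$, and write $(a,b)=\pi-c$ and $\rho_c=(a^2+b^2)/2$. By (\ref{con}),
$$
\Delta_M\rho_c=1+N_3^2+2\tau N_3(aN_2-bN_1)+2\<\vec H,aE_1+bE_2\> .
$$
The gradient on $M$ satisfies $|\nabla\rho_c|^2\ge(a^2+b^2)N_3^2$, and therefore
\begin{equation}\label{cyl}
\Delta_M\rho_c+2|\tau|\,|\nabla\rho_c|\ge0\qquad\mbox{where } 2H|\pi-c|\le1 .
\end{equation}

Given $r>0$, let $A=\{r\le|x-c|\le r+1/H\}$, where $1/0=\infty$. For $c=0$ define a radial function $w(s)$, $s=|x|$, on $A$ by
$$
w'=\frac{f\sqrt{1+\tau^2s^2}}{\sqrt{1-f^2}},\qquad f(s)=\frac{r+Hr^2}{s}-Hs .
$$
The radial component of $V(w)$ is $f$, so $w$ solves (\ref{pde}); its graph is part of a nodoid, or of a catenoid if $H=0$. The function $w$ is continuous on $A$ and increases with infinite slope as one enters $A$ from $\partial A$. For general $c$ we apply a translation of $\He$.

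Let $U$ be open with $\bar U\cap A$ compact and nonempty, and let $u\in C^2(U)\cap C^0(\bar U)$ solve (\ref{pde}). Then
\begin{equation}\label{nod}
\min_{\bar U\cap A}(u-w)\quad\mbox{is attained on }\partial U\cap A .
\end{equation}
In fact, the infinite slope excludes a minimum on $U\cap\partial A$, and a minimum in $U\cap{\rm int}\,A$ spreads to the boundary of its component. For $H=0$ the other half of the catenoid gives the corresponding upper bound.

\section{The main result}

A {\it compact $H$-surface spanning\/} $\varphi\in C^0(\Gamma)$ is a continuous map $\iota\colon M\to\He$ of a compact connected surface that immerses the interior with $|\vec H|=H$ and takes $\partial M$ homeomorphically onto the graph of $\varphi$.

\begin{theorem}\label{main}
Let $H>0$ be a constant and let $\Omega\subsetneq\R^2$ be any domain. The following are equivalent.
\begin{itemize}
\item[(a)] Every $\varphi\in C^0(\Gamma)$ extends to a function $u\in C^\infty(\Omega)\cap C^0(\bar\Omega)$ whose graph in $\He$ has mean curvature $H$.
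\item[(b)] Every point of $\Gamma$ lies on the boundary of a disk of radius $1/(2H)$ containing $\Omega$.
\item[(c)] Condition {\rm(S)} holds. For a $C^2$ domain this means $2H\le k$.
\end{itemize}
Assume these conditions, and let $u^\pm$ be the extensions of $\varphi$ with mean curvature $\pm H$. Let $\iota\colon M\to\He$ be a compact $H$-surface spanning $\varphi$ that projects into some closed disk of radius $1/(2H)$. Suppose either that $\iota$ is injective, or that $\Gamma$ and $\varphi$ are $C^2$ and $\iota$ is a $C^2$ immersion up to the boundary. Then $\iota$ is a homeomorphism onto the graph of $u^+$ or of $u^-$.
\end{theorem}

The existence part comes from the following criterion, which has no hypothesis on the curvature of the space or on the regularity of $\Gamma$.

\begin{theorem}\label{kil}
Let $\Omega$ be a bounded domain in the base $B$ of a Killing submersion, with $\bar\Omega\neq B$, and let $H\in C^\infty(B)$. Every $\varphi\in C^0(\Gamma)$ extends to a solution $u\in C^\infty(\Omega)\cap C^0(\bar\Omega)$ of {\rm(\ref{pde})} if and only if {\rm(S)} and {\rm(G)} hold.
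\end{theorem}

In general (S) does not imply (G), since one may enlarge the volume of $\Omega$ without changing the metric near $\Gamma$. However, we have the following.

\begin{corollary}\label{flat}
Suppose that $B=\R^n$ and $\mu=1$, as in every Heisenberg group, and that $H$ is constant. Then the Dirichlet problem on a bounded domain is solvable for all continuous data if and only if {\rm(S)} holds.
\end{corollary}

We begin with Theorem \ref{kil}, and take $\Omega$ as in its statement. The first lemma combines Stampacchia's truncation with the method of Korevaar \cite{ko}, which was brought to Killing submersions in \cite{dl}.

\begin{lemma}\label{est}
Let $U\subset\Omega$ be open and let $u\in C^2(U)\cap C^0(\bar U)$ solve {\rm(\ref{pde})}.
\begin{itemize}
\item[(i)] If {\rm(G)} holds, then $\sup_U|u|\le\sup_{\partial U}|u|+C$, where $C$ depends only on $\Omega$, $\theta$ and upper bounds for $\mu$, $1/\mu$ and $|X|$.
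\item[(ii)] If $|u|\le m$, then $|Du(x_0)|$ is bounded in terms of $m$ and of the data of the equation on a small ball in $U$ centered at $x_0$. If also $u\in C^1(\bar U)$, then $\sup_U|Du|$ is bounded in terms of $m$, $\sup_{\partial U}|Du|$ and the data.
\end{itemize}
\end{lemma}

\proof (i) For $\lambda>\sup_{\partial U}u$, multiply (\ref{pde}) by $\zeta=(u-\lambda)^+$ and integrate. From (\ref{coer}) and (G) we get $(1-\theta)\int|D\zeta|\le C|\{u>\lambda\}|$. By the Sobolev inequality in $\Omega$, the function $f(\lambda)=\int\zeta$ satisfies
$$
f\le C|\{u>\lambda\}|^{1+1/n}=C(-f')^{1+1/n}\quad\mbox{a.e.}
$$
Thus $f^{1/(n+1)}$ is uniformly bounded and decreases at a definite rate while it is positive. This bounds $u$ from above, and by symmetry from below.

(ii) The flow of $\xi$ preserves $H$, so $\Theta=1/W$ satisfies on $\Sigma=\Sigma(u)$ the Jacobi equation
$$
\Delta_\Sigma\Theta+\big(|{\rm II}|^2+{\rm Ric}(N,N)+nN(H)\big)\Theta=0 .
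$$
Hence $\Delta_\Sigma\Theta\le C\Theta$. Let $\beta$ be a smooth ambient function with $\xi(\beta)=-a$ a negative constant, and let $\eta=e^{K\beta}-1$. At a positive interior maximum of $\eta/\Theta$ on $\Sigma$ we have $\Delta_\Sigma\eta\le C\eta$. Since $\Delta_\Sigma\beta$ is bounded, this gives $K^2|\nabla\beta|^2\le C(K+1)$. On the other hand, $a\le\mu|\nabla\beta|+|\nab\beta|\,\Theta$. Fixing $K$ large, we obtain a bound for $W$ at that point. The local estimate on a ball of radius $r$ follows with $\beta=1-\dist(x_0,\cdot)^2/r^2-(z+m)/(4m)$, and the global one with $\beta=2m-z$.\qed

By (ii) and the estimates in \cite[Chapters 6 and 13]{gt}, a locally bounded sequence of solutions has a subsequence converging smoothly on compact sets. In view of the maximum principle, the set of solvable boundary data is then closed under uniform convergence. So it is enough to consider restrictions of functions $\varphi\in C^\infty(B)$.

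\begin{proposition}\label{smooth}
Assume {\rm(G)}.
\begin{itemize}
\item[(i)] If $\Omega$ is smooth and {\rm(S)} holds with strict inequality, then the Dirichlet problem is solvable for all continuous data.
\item[(ii)] For arbitrary $\Omega$, equation {\rm(\ref{pde})} has a bounded solution in $\Omega$.
\end{itemize}
\end{proposition}

\proof (i) We apply the continuity method to the data $tX$, $tH$, $t\varphi$, $t\in[0,1]$, starting from $u=0$. The linearized operator has no term of order zero, which gives openness. For closedness we need a uniform $C^1$ bound \cite{gt}. Lemma \ref{est} bounds the height and reduces the gradient bound to one along $\Gamma$. The function $d=\dist(\cdot,\Gamma)$ satisfies $\Delta_\mu d<-n|H|$ on a closed collar of $\Gamma$. By (\ref{exp}) with $q=1/K$, the functions $t\varphi\pm Kd$ are upper and lower barriers on this collar for large $K$.

(ii) Exhaust $\Omega$ by smooth domains $U_j\Subset U_{j+1}$. Choose $f_j\in C^\infty(B)$ with $|f_j|\le1/j$ and $f_j=0$ on $U_{j-1}$, and replace $\mu,H$ by $e^{f_j}\mu,\,e^{-f_j}H$. Then (G) holds with the constant $e^{1/j}\theta$. The quantity $k_\rho$ of $\partial U_j$ increases by the outward normal derivative of $f_j$, which we take so large that (i) applies to $U_j$. The resulting solutions with zero boundary values are uniformly bounded for large $j$, by Lemma \ref{est}(i), and they solve the original equation on $U_{j-1}$. A subsequence converges.\qed

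Under (S) alone, the distance $d=\dist(\cdot,\Gamma)$ need not be smooth, and its Hessian may be unbounded near $\Gamma$. The next lemma controls the combination that appears in (\ref{exp}). The point is that the error is of {\it fourth\/} order in $s$. The proof doubles the variables, as in the theory of viscosity solutions; Ilmanen \cite{il} made a related use of the distance to a singular minimal hypersurface.

\begin{lemma}\label{dist}
Assume {\rm(S)}. There are $\delta_0,C>0$ with the following property. Let $x\in\Omega$ with $t=d(x)<\delta_0$, and let $\omega$ be $C^2$ near $x$ with $\omega\le d$ and $\omega(x)=t$. Then $e=D\omega(x)$ is a unit vector, and for all $V\in T_xB$ with $|V|<1$,
$$
\Delta_\mu\omega-D^2\omega(V,V)\le-n|H(x)|+Ct+\frac{s^4}{t},\qquad s=|V-\<V,e\>e| .
$$
\end{lemma}

\proof Take $\delta_0$ below the injectivity radius on $\bar\Omega$. Let $p\in\Gamma$ be a nearest point to $x$, and identify $T_pB$ with $T_xB$ by parallel transport along the minimizing geodesic from $p$ to $x$. We have $\omega\le\dist(p,\cdot)$ with equality at $x$. Hence $e$ is the unit tangent of this geodesic and $D^2\omega(e,e)\le0$.

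Choose an orthonormal basis $e_1,\dots,e_{n-1},e$ with $V=se_1+ce$, and put $b=\sqrt{1-s^2}$. Let $T$ be the linear map that fixes $e_2,\dots,e_{n-1},e$ and has $Te_1=be_1-(sc/b)e$. Then
$$
I-V\otimes V=\sum_{i<n}Te_i\otimes Te_i+\frac{1-s^2-c^2}{b^2}\,e\otimes e ,
$$
and consequently
\begin{equation}\label{tr}
\Delta\omega-D^2\omega(V,V)\le\sum_{i<n}D^2\omega(Te_i,Te_i).
\end{equation}
For small $Y\in T_pB$ define
$$
\ell(Y)=\dist(\exp_pY,\exp_xTY),\qquad\rho(\exp_pY)=\omega(\exp_xTY)-\ell(Y).
$$
If $\exp_pY\notin\Omega$, then $d(\exp_xTY)\le\ell(Y)$ and so $\rho\le0$. Also $\rho(p)=0$, and the first variation formula gives $D\rho(p)=e$. Thus $\rho$ is a test function, and (S) says that
\begin{equation}\label{test}
\sum_{i<n}\big(D^2\omega(Te_i,Te_i)-D^2\ell(e_i,e_i)\big)+\<D\ln\mu(p),e\>\le-n|H(p)| .
\end{equation}
Apply the second variation formula for length to the field that interpolates linearly between $e_i$ and $Te_i$. There are no boundary terms, because the endpoints move along geodesics. Only the component normal to $e$ contributes, and it has length at most one. Therefore
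$$
\sum_{i<n}D^2\ell(e_i,e_i)\le\frac{(1-b)^2}{t}+Ct\le\frac{s^4}{t}+Ct .
$$
The lemma follows from (\ref{tr}) and (\ref{test}), since $H$ and $D\ln\mu$ change by $O(t)$ between $p$ and $x$.\qed

For necessity we use a barrier of the kind introduced by Serrin \cite{se}. The statement is local, so here $\Omega$ may be unbounded.

\begin{lemma}\label{obs}
Suppose that $k_\rho(p)<nH(p)$ for a test function $\rho$ at $p\in\Gamma$. Then there are $r,C>0$ and a compact set $S\subset\Omega\cap\partial B_r(p)$ such that $u(p)\ge\min_Su-C$ for every solution $u\in C^2(\Omega)\cap C^0(\bar\Omega)$.
\end{lemma}

\proof In normal coordinates at $p$, replace $\rho$ by its second order Taylor polynomial minus a small multiple of $|x|^2$. Let $\omega$ be the signed distance to the zero set of this function. On a small closed ball $\bar B_r(p)$, the function $\omega$ is smooth, $\Delta_\mu\omega>-nH$, and $\{\omega\ge0\}\setminus\{p\}\subset\Omega$. Set $S=\partial B_r(p)\cap\{\omega\ge0\}$.

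For small $\epsilon>0$ consider $w=K\sqrt{\omega-\epsilon}$ on $E=\bar B_r(p)\cap\{\omega\ge\epsilon\}$. Here $q\le2\sqrt r/K$ and $qq'=2/K^2$. By (\ref{exp}), $Q(w)>-nH$ for a large $K$ independent of $\epsilon$. So $u-w$ has no minimum in the interior of $E$. It has none on $B_r(p)\cap\{\omega=\epsilon\}$ either, since its inward derivative there is $-\infty$. Hence $u\ge\min_Su-K\sqrt r$ on $E$, and we let $\epsilon\to0$.\qed

\noindent{\it Proof of Theorem \ref{kil}:} Assume (S) and (G), and let $\varphi\in C^\infty(B)$. We use the classical logarithmic barrier with $\sqrt d$ in place of $d$. For $K\ge1$ and $0<\epsilon\le1$ let
$$
\psi(t)=\frac2K\ln\Big(1+\frac{K\sqrt t}{\epsilon}\Big),\qquad\mbox{so that}\qquad q=\epsilon\sqrt t+Kt,\quad qq'=\frac{q^2}{2t}+\frac{Kq}{2}.
$$
We claim that there are $K$ and $\delta>0$, independent of $\epsilon$, such that for no local solution $v$ does $v-\varphi-\psi(d)$ have a local maximum at a point $x\in\Omega$ with $t=d(x)<\delta$.

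Suppose that it does. After adding a constant to $v$ we can write $v=\varphi+\psi(\omega)$ near $x$, with $\omega$ as in Lemma \ref{dist}. That lemma, in which now $s=O(q)$, and (\ref{exp}) give
$$
0\le Q(v)+n|H|\le C\Big(t+q+\frac{q^4}{t}\Big)-c\Big(\frac{q^2}{t}+Kq\Big)
$$
provided that $t<\delta_0$ and $q\le q_0$. The positive constants $q_0,c,C$ do not depend on $K$ or $\epsilon$. Fix $K>2C/c$, and then $\delta<\delta_0$ with $\sqrt\delta+K\delta\le\min\{q_0,\sqrt{c/C}\}$. As $t\le q$, the right hand side is negative, and the claim follows. By symmetry we may assume that $v-\varphi+\psi(d)$ has no local minimum in the same region.

Let $u_0$ be the bounded solution from Proposition \ref{smooth}(ii) and put $m=\sup_\Omega|u_0-\varphi|$. Choose $\epsilon$ so that $\psi(\delta)>2m$, and set
$$
w^+=\min\{\varphi+\psi(d),\,u_0+m\},\qquad w^-=\max\{\varphi-\psi(d),\,u_0-m\}.
$$
Then $w^-\le\varphi\le w^+$, both functions tend to $\varphi$ at $\Gamma$, and $w^\pm=u_0\pm m$ where $d\ge\delta$.

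Let $U\Subset\Omega$ and let $v\in C^0(\bar U)$ be a solution in $U$ with $v\le w^+$ on $\partial U$. Then $v\le u_0+m$ in $U$. A positive maximum of $v-w^+$ would therefore occur at a point with $d<\delta$ near which $w^+=\varphi+\psi(d)$, against the claim. So $v\le w^+$ in $U$; that is, $w^+$ is a superfunction in the sense of Perron. Likewise $w^-$ is a subfunction.

Small geodesic balls satisfy (S) strictly, and satisfy (G) by the Poincar\'e inequality. Hence the Dirichlet problem is solvable on them. With compactness and the strong maximum principle, this is all that Perron's method requires \cite[Sections 2.8 and 6.3]{gt}. The supremum $u$ of the subfunctions below $w^+$ is thus a solution. Since $w^-\le u\le w^+$, it takes the boundary values $\varphi$.

Conversely, assume that all continuous data are solvable. Note that $\Gamma$ separates $B$, so it has more than one point. If (S) fails at $p$, by symmetry we may suppose that Lemma \ref{obs} applies. Fix $L>0$. Let $u_*$ and $u_j$ be the solutions with boundary values $0$ and $-L(1-j\dist(p,\cdot))^+$. The $u_j$ increase to a solution $u_\infty$. The function $h=u_*-u_\infty$ takes values in $[0,L]$ and tends to zero at $\Gamma\setminus\{p\}$. Let $\eta$ be a cutoff function vanishing near $p$. Testing both equations with $\eta(h-\epsilon)^+$ gives
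$$
\int_{\{h>\epsilon\}}\eta\,\<V(u_*)-V(u_\infty),Dh\>\le2L\int|D\eta| .
$$
Since $n\ge2$, we can let $\eta\to1$ with $\int|D\eta|\to0$. Hence $h$ is constant, and so zero. Lemma \ref{obs} now yields $-L\ge\min_Su_j-C\to\min_Su_*-C$, which is false for large $L$.

To prove (G) we adapt Giusti's uniqueness argument for extremal domains \cite{gi}. Take two solutions $v_1,v_2\in C^0(\bar\Omega)$ with nonconstant difference, and let $V_i=V(v_i)$. Then $\int nH\zeta=\int\<V_i,D\zeta\>$ for all $\zeta$ as in (G). If (G) fails, there are such functions $\zeta_j$ and a sign $\sigma$ with $\int|D\zeta_j|=1$ and $\sigma\int\<V_i,D\zeta_j\>\to1$. The unit vectors $\nu_j=\sigma D\zeta_j/|D\zeta_j|$ satisfy $|V_i-\nu_j|^2\le2(1-\<V_i,\nu_j\>)$. It follows that
$$
\int|V_1-V_2|\,|D\zeta_j|\to0\qquad\mbox{and}\qquad\int(1-|V_1|)\,|D\zeta_j|\to0 .
$$
By the second limit and Rellich's theorem, a subsequence of $\zeta_j$ converges in $L^1(\Omega)$ and a.e.\ to a constant. This constant is positive, because $|\int nH\zeta_j|\to1$. By the first limit,
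$$
\int\zeta_j\<V_1-V_2,Dv_1-Dv_2\>=-\int(v_1-v_2)\<V_1-V_2,D\zeta_j\>\to0 .
$$
Fatou's lemma gives $Dv_1=Dv_2$, a contradiction.\qed

\noindent{\it Proof of Corollary \ref{flat}:} We show that (S) implies (G). In the present case Lemma \ref{dist} holds with $C=0$ and $\delta_0=\infty$. Taking $V=0$ we get $\Delta d\le-n|H|$ wherever $d$ is twice differentiable. As $d$ is locally semiconcave in $\Omega$, the inequality holds in the sense of distributions. Let $f(t)=1-e^{n|H|(t-\max_\Omega d)}$, so that $0\le f(d)\le f(0)<1$ and $n|H|f-f'=n|H|$. Testing with $\zeta f(d)$, we obtain
$$
n|H|\int\zeta\le\int f(d)\<Dd,D\zeta\>\le f(0)\int|D\zeta| ,
$$
which is (G).\qed

\noindent{\it Proof of Theorem \ref{main}:} Put $R=1/(2H)$. If (b) holds, then $\Omega$ is bounded and satisfies (S), so Corollary \ref{flat} gives (a).

Suppose that (a) holds and (S) fails at $p$. Take $r$ and $S$ from Lemma \ref{obs}, and data with $\varphi(p)=-L$ and $\varphi=0$ outside $B_r(p)$. By (\ref{nod}), with $U=\Omega$ and $c=p$, a solution is bounded below on $S$ independently of $L$. For large $L$ this contradicts the lemma. Thus (a) implies (c).

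Assume (c). We first show that $\Omega$ is convex. Otherwise the open set of pairs in $\Omega\times\Omega$ joined by a segment in $\Omega$ is not closed. So some segment with endpoints in $\Omega$ meets $\Gamma$ and is a limit of segments contained in $\Omega$. Using one of these as a base, we find in suitable coordinates a rectangle $P=[-l,l]\times[0,a]$ whose bottom and vertical sides lie in $\Omega$, and such that $P\setminus\Omega$ has a point with $y<a/2$. The minimum of $y-ax^2/(2l^2)$ on $P\setminus\Omega$ is attained in the interior of $P$. This produces a test function with $k_\rho<0$, which is impossible.

The tangent angle $\vartheta$ along a component of $\Gamma$ is now a monotone function of arc length, and $\vartheta'\ge2H$ a.e.\ by (S). The total turning is at most $2\pi$, so $\Gamma$ is a closed curve. It has a Lipschitz parametrization with $\gamma'(\vartheta)=r(\vartheta)(\cos\vartheta,\sin\vartheta)$ and $0\le r\le R$. We finish as in Blaschke's rolling theorem. After a rigid motion, any given point of $\Gamma$ is $\gamma(0)=0$. For $|\vartheta|\le\pi$, the support function of $\Omega$ in the direction $(\sin\vartheta,-\cos\vartheta)$ is
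$$
\int_0^\vartheta r(t)\sin(\vartheta-t)\,dt\le R(1-\cos\vartheta).
$$
The right hand side is the support function of the disk with center $(0,R)$ and radius $R$. This proves (b).

We turn to uniqueness, and write $F=\pi\circ\iota$. If $F(M)$ lies in a closed disk of radius $R$, then $F({\rm int}\,M)$ lies in the open disk. Otherwise (\ref{cyl}) and the strong maximum principle would put $F(M)$ in the boundary circle, and $M$ would retract onto $\partial M$.

Let $D_0,D_1$ be distinct open disks of radius $R$ with $F(M)\subset\bar D_0$ and $\Omega\subset D_1$. We may take their centers to be $(a,0)$ and $(0,0)$, with $a>0$. The function $t=x-\sqrt{R^2-y^2}$ is nonpositive on $\Gamma$ and positive on $\bar D_0\setminus\bar D_1$. Suppose that $t\circ F$ has a positive maximum $t_0$. Every maximum point is interior, so it has $|y|<R$. Near such a point $F$ takes values in the closed disk of radius $R$ centered at $(t_0,0)$, and touches its boundary. By (\ref{cyl}) the set of maximum points is open, hence all of $M$, which is absurd. So $F(M)\subset\bar D_1$. By (b) and the previous paragraph, $F({\rm int}\,M)\subset\Omega$.

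The function $h=u^+\circ F-z\circ\iota$ vanishes on $\partial M$. If its minimum is attained at an interior point, then $M$ touches a vertical translate of $\Sigma(u^+)$ from the side to which the mean curvature vector of that graph points. The comparison principle forces the two mean curvature vectors to agree, and then $h\equiv0$. In that case $F\colon{\rm int}\,M\to\Omega$ is a proper local diffeomorphism onto a simply connected set, hence a diffeomorphism, and we are done. The same reasoning applies to $u^-$. It remains to exclude that ${\rm int}\,M$ lies strictly between the two graphs.

If $\iota$ is injective we argue as in \cite{adr}. The map $F$ has odd degree, so the surface divides $\Omega\times\R$ into an upper and a lower component. Using the isometry $(x,-y,-z)$ if necessary, assume that $\vec H$ points into the lower one. At a maximum of $h$ the surface touches a translate of $\Sigma(u^+)$ from above, and both mean curvature vectors point down. Hence $h$ is constant, a contradiction.

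In the immersed case we compare fluxes, an idea used for Euclidean surfaces with planar boundary in \cite{bemr}. Write $\vec H=-HN$. At a point of $\partial M$, apply the Hopf boundary lemma to (\ref{cyl}) for the disk given by (b). It shows that $dF$ is invertible there. So $N_3\neq0$ along $\partial M$, and by the same symmetry we may assume $N_3>0$. A collar of $\partial M$ is then the graph of a solution $v\in C^2(A)$ of (\ref{pde}) over a closed collar $A$ of $\Gamma$, and $h=u^+-v>0$ on $A\setminus\Gamma$. Since $\xi$ is Killing, its tangent part satisfies $\dive_M\xi^\top=-2HN_3$. With $\nu$ the outer normal of $\Gamma$, Stokes' theorem gives
\begin{equation}\label{flux}
\int_\Gamma\<V(v),\nu\>=\int_M\dive_M\xi^\top=-2H\int_MF^*(dx\wedge dy)=-2H|\Omega| .
\end{equation}
Choose $\epsilon>0$ with $h>2\epsilon$ on $\partial A\setminus\Gamma$. Let $\chi=\min\{(h-\epsilon)^+/\epsilon,1\}$ on $A$ and $\chi=1$ on $\Omega\setminus A$. Then $\chi$ has compact support in $\Omega$, so $\int\<V(u^+),D\chi\>=2H\int_\Omega\chi$. Integrating $\dive((1-\chi)V(v))$ over $A$ and using (\ref{flux}), we also get $\int\<V(v),D\chi\>=2H\int_\Omega\chi$. Therefore
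$$
\int_{\{\epsilon<h<2\epsilon\}}\<V(u^+)-V(v),Dh\>=0 .
$$
So $Dh=0$ wherever $\epsilon<h<2\epsilon$. This is impossible, since $h$ runs from $0$ to more than $2\epsilon$ across the collar.\qed

For $\tau\ne0$ the bound $2H\le k$ is sharp even for zero boundary values. Let $\Omega$ be bounded and convex, let (S) fail at $p$, and let $\ell$ be affine with $\ell(p)=0$ and $\ell>0$ in $\Omega$. Planes are minimal in $\He$, so a solution with data $L\ell$ satisfies $u\ge L\ell$. For large $L$ this contradicts Lemma \ref{obs}. A translation of $\He$ carries the plane $z=L\ell$ to $z=0$. Hence over some translate of $\Omega$ there is no solution vanishing on the boundary.

We do not know whether uniqueness among immersed surfaces holds when the boundary is merely continuous.

\section{A further result}

For $H=0$ condition (S) in the plane is convexity, and it no longer forces the domain to be bounded. The new case in the next theorem is the half-plane, which was treated in \cite{nst} for bounded data and for certain special unbounded data. For Euclidean space see Collin and Krust \cite{ck}.

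\begin{theorem}\label{min}
Let $\Omega\subsetneq\R^2$ be any convex domain. Then every $\varphi\in C^0(\Gamma)$ extends to a function $u\in C^\infty(\Omega)\cap C^0(\bar\Omega)$ whose graph in $\He$ is minimal.
\end{theorem}

In this section we use $z-\tau xy$ as the vertical coordinate, and again call it $z$. Then $X=(2\tau y,0)$, so $|u_y|\le W$. Let $u$ be a solution in a rectangle $P$, continuous up to the boundary. Multiplying (\ref{pde}) by the truncation of $u$ at $\pm K$ and using (\ref{coer}), we get the area estimate
\begin{equation}\label{area}
\int_{P\cap\{|u|<K\}}W\le\int_{\partial P}\min\{|u|,K\}+\int_P(1+|X|).
\end{equation}
We also use the standard crossing lemma: if two relatively open sets cover a closed rectangle, then the first contains a path joining the vertical sides or the second contains a path joining the horizontal sides.

The proof of the next proposition is a quantitative form of the parabolicity argument for minimal surfaces in a slab; compare \cite{ckmr}.

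\begin{proposition}\label{path}
Let $\varphi\in C^0(\R)$. There are functions $u_j\in C^0([-j,j]\times[0,j])$, $j\ge2$, with minimal graphs and $u_j(x,0)=\varphi(x)$, that have the following property. For every $b>1$ there is $R$ such that, for all large $j$, $|u_j|<R$ along some path in $[-R,R]\times[0,b]$ from $y=0$ to $y=b$.
\end{proposition}

\proof Let $G(y)=\int_0^y\sqrt{1+4\tau^2t^2}\,dt$. Every multiple of $G$ is a solution. For $c\in\R$, Corollary \ref{flat} provides a solution $u_{j,c}$ on the rectangle with data $\varphi(x)+cG(y)$. By the maximum principle it depends continuously on $c$, and $|u_{j,c}-cG|\le\max_{[-j,j]}|\varphi|$.

Put $P=[-1,1]\times[0,1]$, $m=\max_{[-1,1]}|\varphi|$, $C_0=\int_P(1+|X|)$ and $K=2m+C_0$. Let $I^\pm$ be the set of those $c$ for which $\pm u_{j,c}>K$ along some path in $P$ joining the vertical sides. Both sets are open and nonempty. If $c$ belonged to both, the truncation of $u_{j,c}$ would have variation at least $3K-m$ on each vertical segment of $P$. Then (\ref{area}) would give $2(3K-m)\le2m+4K+C_0$, which is false. Since $\R$ is connected, some $c$ belongs to neither set, and we let $u_j=u_{j,c}$. By the crossing lemma, $|u_j|<K+1$ along a path $\gamma$ in $P$ from $y=0$ to $y=1$.

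Let $\varrho=\max\{|x|,|z|\}$, which is Lipschitz in the slab $0\le y\le b$. Set $R_0=K+2$, and take $R>2R_0$ and $j>\max\{R,b\}$. Let $\Sigma'$ be the component of $\Sigma(u_j)\cap\{\varrho<R\}$, boundary included, that contains the lift of $\gamma$. It suffices to show that $\Sigma'$ reaches $y=b$ if $R$ is large. Suppose that $y<b$ on $\Sigma'$. The constants below do not depend on $j$ or $R$.

By (\ref{area}), the area of $\Sigma'\cap\{\varrho<t\}$ is at most $Ct^2$ for $1\le t\le R$. By (\ref{con}), $|\Delta_{\Sigma'}y|=2|\tau N_1N_3|\le|\tau|\,|\nabla y|^2$. Hence $f=e^{(1+|\tau|)y}-1$ is subharmonic and bounded on $\Sigma'$, and it vanishes where $y=0$. Let $\eta=\min\{1,\ln(R/\varrho)/\ln(R/R_0)\}$. Testing with $\eta^2(f-\epsilon)^+$ and letting $\epsilon\to0$, we obtain
\begin{equation}\label{log}
\int_{\Sigma'\cap\{\varrho<R_0\}}|\nabla y|^2\le\int_{\Sigma'}\eta^2|\nabla f|^2\le4\int_{\Sigma'}f^2|\nabla\eta|^2\le\frac{C}{\ln(R/R_0)} .
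\end{equation}

On the other hand, for $0<t<1$ the curve $\Sigma(u_j)\cap\{y=t\}$ meets the lift of $\gamma$, where $\varrho\le R_0-1$, and continues up to $|x|=j$. So its length inside $\Sigma'\cap\{\varrho<R_0\}$ has a positive lower bound. By the coarea formula, the Cauchy--Schwarz inequality and the area bound, the left hand side of (\ref{log}) has a positive lower bound too. For large $R$ this is a contradiction.\qed

\noindent{\it Proof of Theorem \ref{min}:} If $\Omega$ contains a line, it is a half-plane or a strip, and we may assume that it is $\{y>0\}$ or $\{0<y<a\}$. Extend $\varphi$ continuously to $\R^2$ and let $\Omega_j=\Omega\cap(-j,j)^2$. For the half-plane take $u_j$ from Proposition \ref{path}. In the other cases let $u_j$ be the solution on $\Omega_j$ with data $\varphi$. We claim that, for large $j$, the $u_j$ are uniformly bounded on each compact set $E\subset\bar\Omega$.

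We use the following consequence of (\ref{nod}). Let $J$ be a segment on a line that has $E$ strictly on one side, and let $U$ range over the open subsets of a fixed bounded part of $\Omega$. Then a bound for $|u_j|$ on $\partial U\setminus J$ gives a bound on $U\cap E$ independent of $j$ and $U$. Indeed, some open disk contains $J$ and misses $E$, and we compare with the catenoids over its exterior.

If $\Omega$ contains no line, then $E$ lies in a bounded piece cut off from $\bar\Omega$ by a chord $J$ disjoint from $E$, and the claim follows.

For the strip, let $P=[x_0-a,x_0+a]\times[0,a]$ and $m=\max_P|\varphi|$. If $|u_j|>K>m$ along a path joining the vertical sides of $P$, then (\ref{area}) gives $4a(K-m)\le4am+2aK+C$. This fails for a large $K$ independent of $j$. So $|u_j|<K+1$ along a path in $P$ across the strip. We apply the maximum principle between two such paths, one on each side of $E$.

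For the half-plane, choose $b>1$ with $E\subset\{y<b\}$, and let $R$ and the paths $\gamma_j$ be given by Proposition \ref{path}. Take $L>R$ so large that $E$ lies strictly below the two lines containing the segments $J^\pm$ from $(\mp R,b)$ to $(\pm L,0)$. Let $p\in(E\cap\Omega)\setminus\gamma_j$. Its component in $\{0<y<b\}\setminus\gamma_j$ misses one of the sets $\{x<-R\}$ and $\{x>R\}$, say the first. The part $U$ of this component below the line of $J^+$ lies in a fixed triangle, and $\partial U\setminus J^+\subset\gamma_j\cup([-R,L]\times\{0\})$. This bounds $|u_j(p)|$ and proves the claim.

A subsequence of the $u_j$ therefore converges in $\Omega$ to a solution $u$. Fix a large $i$ and a bound $m$ for $|u_j-\varphi|$ on $\bar\Omega_i$. Let $\chi\ge0$ be continuous, equal to $0$ on $[1-i,i-1]^2$ and to $1$ outside $(-i,i)^2$. On $\Omega_i$ the $u_j$, and hence $u$, lie between the solutions with data $\varphi\pm m\chi$. Thus $u$ takes the values $\varphi$ on $\Gamma\cap[1-i,i-1]^2$, and $i$ is arbitrary.\qed

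\begin{thebibliography}{99}

\bibitem{adr} L. J. Al\'{\i}as, M. Dajczer and H. Rosenberg, {\it The Dirichlet problem for constant mean curvature surfaces in Heisenberg space}, arXiv:math/0612712.

\bibitem{al} Y. N. Alvarez, {\it Prescribing the curvature to Killing graphs}, arXiv:2012.00075.

\bibitem{as} Y. N. Alvarez and R. S\'a Earp, {\it Sharp solvability criteria for Dirichlet problems of mean curvature type in Riemannian manifolds: non-existence results}, arXiv:1902.08662; existence results in arXiv:1902.10774.

\bibitem{bemr} F. Brito, R. Sa Earp, W. Meeks and H. Rosenberg, {\it Structure theorems for constant mean curvature surfaces bounded by a planar curve}, Indiana Univ. Math. J. 40 (1991).

\bibitem{ck} P. Collin and R. Krust, {\it Le probl\`eme de Dirichlet pour l'\'equation des surfaces minimales sur des domaines non born\'es}, Bull. Soc. Math. France 119 (1991).

\bibitem{ckmr} P. Collin, R. Kusner, W. Meeks and H. Rosenberg, {\it The topology, geometry and conformal structure of properly embedded minimal surfaces}, J. Differential Geom. 67 (2004).

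\bibitem{dl} M. Dajczer and J. H. de Lira, {\it Killing graphs with prescribed mean curvature and Riemannian submersions}, arXiv:0710.1844.

\bibitem{gt} D. Gilbarg and N. Trudinger, {\it Elliptic partial differential equations of second order}, 2nd ed., Springer, 1983.

\bibitem{gi} E. Giusti, {\it On the equation of surfaces of prescribed mean curvature. Existence and uniqueness without boundary conditions}, Invent. Math. 46 (1978).

\bibitem{il} T. Ilmanen, {\it A strong maximum principle for singular minimal hypersurfaces}, Calc. Var. Partial Differential Equations 4 (1996).

\bibitem{ko} N. Korevaar, {\it An easy proof of the interior gradient bound for solutions to the prescribed mean curvature equation}, Proc. Sympos. Pure Math. 45, Part 2 (1986).

\bibitem{nst} B. Nelli, R. Sa Earp and E. Toubiana, {\it Minimal graphs in $Nil_3$: existence and non-existence results}, arXiv:1508.01724.

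\bibitem{pv} J. Pozuelo and S. Verzellesi, {\it Existence and uniqueness of $t$-graphs of prescribed mean curvature in Heisenberg groups}, arXiv:2405.06533.

\bibitem{se} J. Serrin, {\it The problem of Dirichlet for quasilinear elliptic differential equations with many independent variables}, Philos. Trans. Roy. Soc. London Ser. A 264 (1969).

\end{thebibliography}

\end{document}
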